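\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathbf o}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Percolation at the uniqueness threshold]{Percolation at the uniqueness threshold and the ground states of the homogeneous tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For percolation on the product of a homogeneous tree and an infinite amenable Cayley graph $H$, Hutchcroft and Pan proved that, at the uniqueness threshold, the limit set of an infinite cluster has Hausdorff dimension at most $1/2$. We show that this dimension equals $1/2$. Unless $H$ has linear growth, it is approached with the critical exponent $1/2$.
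\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Our purpose is to describe Bernoulli bond percolation near its uniqueness threshold $p_u$ on the graph
$$G=\T_q\times H,$$
where $\T_q$ is the tree of degree $q+1\geq 3$ and $H$ is an infinite amenable Cayley graph. The case $H=\Z$ was introduced by Grimmett and Newman \cite{GN}. For $p_c<p\leq p_u$, an infinite cluster accumulates on a subset of the boundary of the tree. We write $\delta(p)$ for its Hausdorff dimension, the whole boundary having dimension $1$.

Hutchcroft and Pan \cite{HP} raised the problem of comparing percolation with branching random walk all the way up to $p_u$. They proved that $\delta(p_u)\leq 1/2$, whereas the dimension is $1$ above $p_u$. For the isotropic branching random walk two finer facts are known: the dimension is exactly $1/2$ at the threshold, and it has a square root singularity there (see \cite{LS,HL,SWX} and the survey \cite{Lalley}). To our knowledge both have remained open for percolation on $G$. The obstacle is that the estimates of \cite{HP} on the intersection of a cluster with a copy of $H$ hold for $p<p_u$, with constants which are not controlled as $p$ increases to $p_u$.

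In a first part we remove this obstacle and prove that, for every $q$ and $H$,
$$\delta(p_u)=\frac12 .$$

In a second part we bound the bubble diagram by the Green function of the simple random walk on $H$. We deduce that, when $H$ is transient (for instance $\Z^3,\Z^4,\dots$),
$$\frac12-\delta(p)\asymp\sqrt{p_u-p},\qquad p\uparrow p_u .$$
For $H=\Z^2$ the same holds up to a logarithmic factor, so the exponent is again $1/2$. For $H=\Z$ we do not determine the exponent: we only confine it to the interval $[1/2,2/3]$.

Our computations on the tree resemble the way in which Bougerol \cite{Bougerol} obtains the theorems of Pitman and of Matsumoto and Yor. At the bottom of the spectrum, he exchanges the radial ground state for a horocyclic one with the same spherical means. On the tree he then gathers the siblings, and when $q\to\infty$ only a walk on a line is left. We apply this identity of spherical means to the two-point function, keeping $q$ fixed. To bound the bubble diagram, we turn a path which goes down into the tree and comes back into a straight path, along which there is an exact renewal structure.

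The horocyclic weight was already used in percolation by Hutchcroft \cite{Hnonuni}, and we rely on the results of \cite{HP} recalled in the next section. The renewal decomposition is of Ornstein--Zernike type (see \cite{CCC}), and our differential inequality adapts an argument of Hutchcroft \cite{Htriangle}. An appendix contains the diagrammatic estimate which it requires.

\section{The dimension jump}

Let $d$ be the distance on $\T_q$ and let $o$ be an origin. We fix an end of the tree, so that each vertex has one parent and $q$ children. We denote by $\ell(x)\in\Z$ the generation of $x$, with $\ell(o)=0$, and we choose a line of descent $x_0=o,x_1,x_2,\dots$ The group $H$, with identity $e$, acts on its Cayley graph on the left. For $v=(x,h)\in G$ we put $\bar v=x$. The set $[x]=\{x\}\times H$ is the fibre of $x$, and $\oo=(o,e)$.

Each edge is open with probability $p$. We write $K_v$ for the cluster of $v$, $\tau(u,v)$ for the probability that $v\in K_u$, and
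$$g(x,y)=g_{d(x,y)}=\sum_{v\in[y]}\tau((x,e),v),\qquad
\chi=\sum_{v\in G}\tau(\oo,v)\,q^{-\ell(\bar v)/2}.$$
Let $\|\tau\|_{2\to2}$ be the norm of $\tau$ as an operator on $\ell^2(G)$. Let $P_n$ be the probability that $\oo$ is joined to $[x_n]$ by an open path whose projection stays among $o$ and its descendants of generation at most $n$. The limit
$$\beta=\beta(p)=\lim_{n\to\infty}P_n^{1/n}$$
exists by supermultiplicativity. It is nondecreasing in $p$, and $\beta\geq p$.

\begin{theorem}[Hutchcroft and Pan, \cite{HP}]\label{HP}\

\noindent{\rm (i)} For $p_c<p\leq p_u$, almost surely on the event that $K_\oo$ is infinite, the set of ends at which its projection accumulates has dimension
$$\delta(p)=\frac{\log (q\beta)}{\log q}$$
for the metric $q^{-|\xi\wedge\xi'|}$. Moreover $\beta(p_u)\leq q^{-1/2}$.

\noindent{\rm (ii)} Both $\chi$ and $\|\tau\|_{2\to2}$ are finite for $p<p_u$ and infinite for $p>p_u$.

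\noindent{\rm (iii)} For every $p>0$, $\liminf_n\tau(\oo,(x_n,e))^{1/n}\geq\beta$.
\end{theorem}

These statements are contained in Theorems 1.1 and 1.4 and Lemmas 2.4 and 2.8 of \cite{HP}, where $\beta$ is written $q^{-\beta_p^*}$. They imply that $p_u\leq q^{-1/2}<1$, and one knows that $p_c<p_u$ \cite{Hnonuni}.

From now on $p$ lies in an interval $[p_0,p_u]$, where $p_0\in(p_c,p_u)$ will be increased a few times. The positive constants $c,C$, and those implied by $\asymp$, may depend on $q$ and $H$ but never on $p$. We put
\begin{equation}\label{eps}
\eps=1-\sqrt q\,\beta,\qquad\mbox{so that}\qquad \tfrac12-\delta(p)\asymp\eps .
\end{equation}

We use freely the inequalities of Harris and of van den Berg and Kesten (BK), see \cite{Grimmett}. We also need the tree graph inequality of Aizenman and Newman \cite{AN}. It bounds the probability that given vertices lie in one cluster by a finite sum of diagrams. A diagram is a tree having these vertices as leaves and internal vertices of degree three. Each edge carries a factor $\tau$, and the internal vertices are summed over $G$. For three vertices the bound is $\sum_w\tau(v_1,w)\tau(v_2,w)\tau(v_3,w)$.

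\section{Ground states on the tree}

\subsection{The radial and the horocyclic ground state}

The simple random walk on $\T_q$ has the two ground states
$$\varphi_0(n)=\Big(1+n\frac{q-1}{q+1}\Big)q^{-n/2},\qquad \Psi(x)=q^{-\ell(x)/2},$$
the first being a function of the distance $n$ to the origin. Let $s_n$ be the number of vertices in a sphere of radius $n$.

\begin{lemma}[see {\cite[Section 6]{Bougerol}}]\label{exchange}
For $F:\N\to\R^+$ and $x\in\T_q$,
$$\sum_{y}F(d(x,y))\Psi(y)=\Psi(x)\sum_{n\geq0}s_n\varphi_0(n)F(n),$$
and $s_n\varphi_0(n)\asymp(n+1)q^{n/2}$.
\end{lemma}

\begin{proof}
Let $n\geq1$. The vertices reached from $x$ by $i$ steps upwards and then $n-i$ steps downwards, without backtracking, contribute $q^{n/2}$ to $\sum_y\Psi(y)/\Psi(x)$ if $i=0$ or $i=n$, and $(1-1/q)q^{n/2}$ otherwise. These contributions add up to $s_n\varphi_0(n)$.
\end{proof}

We put $\Psi(v)=\Psi(\bar v)$ for $v\in G$. The lemma gives two descriptions of $\chi$,
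\begin{equation}\label{chi}
\sum_v\tau(u,v)\Psi(v)=\chi\Psi(u),\qquad \chi\asymp\sum_{n\geq 0}(n+1)q^{n/2}g_n .
\end{equation}
The next bound is known (see \cite{Hhyp}), and we recall its short proof.

\begin{lemma}\label{meanfield}
For $p<p_u$, one has $c/(p_u-p)\leq\|\tau\|_{2\to2}\leq\chi$.
\end{lemma}

\begin{proof}
The second inequality is Schur's test with the function $\Psi$. Let $J$ be the adjacency matrix of $G$. Percolation with parameter $p+s$ is the union of two independent percolations with parameters $p$ and $s/(1-p)$. By BK,
$$\tau_{p+s}\leq\sum_{k\geq0}\tau_p\Big(\frac{s}{1-p}J\tau_p\Big)^k .$$
This operator is bounded when $s\|J\|_{2\to2}\|\tau_p\|_{2\to2}<1-p$. By Theorem \ref{HP}\,(ii), every such $s$ is at most $p_u-p$.
\end{proof}

\subsection{Gathering the branches}

For $F:\N\to\R^+$ let $\tilde F(n)=q^{n/2}F(n)$. With this weight the branching of the tree disappears from convolutions.

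\begin{lemma}\label{gather}
If $d(x,y)=n$, then
$$q^{n/2}\sum_{z\in\T_q}F(d(x,z))F'(d(z,y))\leq2\sum_{i=0}^n\sum_{j\geq0}\tilde F(i+j)\,\tilde F'(n-i+j).$$
\end{lemma}

\begin{proof}
Gather the vertices $z$ which are at distance $j$ from the segment joining $x$ and $y$, and whose projection on it is at distance $i$ from $x$. There are at most $2q^j$ of them, and they satisfy $d(x,z)=i+j$ and $d(z,y)=n-i+j$.
\end{proof}

\begin{remark}
The number of these vertices is equivalent to $q^j$ as $q\to\infty$. In that limit one step of the walk acts by $\tilde F\mapsto\tilde F(n-1)+\tilde F(n+1)$, with $\tilde F(-1)=0$. Its Doob transform by $n+1$ is the discrete Bessel(3) chain found in \cite{Bougerol}.
\end{remark}

We fix $\theta=q^{-2/5}$ and note two consequences. First, uniformly for $q^{-3/4}\leq t\leq\theta$,
\begin{equation}\label{conv}
\sum_z t^{d(x,z)}\theta^{2d(z,y)}\leq 2t^{d(x,y)}\sum_{i,j\geq0}(\theta^2/t)^i(qt\theta^2)^j\leq Ct^{d(x,y)} .
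\end{equation}
Next, consider the functions $\tau_n(h)=\tau(\oo,(x_n,h))$ on $H$, and let
\begin{equation}\label{bubble}
f(n)=q^{n/2}\|\tau_n\|_2,\qquad \BB=\sum_v\tau(\oo,v)^2\asymp\sum_{n\geq0}f(n)^2 .
\end{equation}
The quantity $\BB$ is the bubble diagram. We apply the Cauchy--Schwarz inequality in each fibre, then Lemma \ref{gather}, then Cauchy--Schwarz in $j$. With $n=d(\bar u,\bar v)$, this gives
\begin{equation}\label{tautau}
\sum_w\tau(u,w)\tau(w,v)\leq C\BB\,(n+1)q^{-n/2}\leq C\BB\,\theta^{n}.
\end{equation}

\section{The dimension at the threshold}

\subsection{Bridges}

Let $x\neq y$. We denote by $T(x,y)$ the set of vertices of the tree whose projection on the segment joining $x$ and $y$ is neither $x$ nor $y$. Let $E(x,y)$ be the set of edges of $G$ with an endpoint in $T(x,y)\times H$. When $x$ and $y$ are neighbours, $E(x,y)$ is instead the set of edges joining $[x]$ to $[y]$.

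\begin{definition}
A bridge from $[x]$ to $[y]$ is an open path from $[x]$ to $[y]$ made of edges of $E(x,y)$. We let $b_n$ be the probability that $\oo$ is the starting point of a bridge to $[x_n]$.
\end{definition}

Every open path from $[x]$ to $[y]$ contains a bridge. It is the part between the first visit to $[y]$ and the last visit to $[x]$ before it.

\begin{lemma}\label{bridge}
For $n\geq1$, one has $b_n\leq\beta^n$ and $\P(K_\oo\cap[x_n]\neq\emptyset)\leq g_0\beta^n$.
\end{lemma}

\begin{proof}
Let $b_{n,R}$ be defined like $b_n$, for bridges whose projection stays within distance $R$ of the segment. The sets $E(x_{in},x_{(i+1)n})$ are disjoint. We can therefore look for $k$ such bridges in succession, each starting where the previous one ends, and then add $R$ open edges along the line of descent. Hence $P_{kn+R}\geq b_{n,R}^k\,p^R$. Let $k$, and then $R$, tend to infinity. The second bound follows from BK, by cutting a self-avoiding path at the start of its bridge.
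\end{proof}

Suppose that $p<p_u$. By \eqref{chi}, every cluster $K$ meets every fibre $[x]$ in a finite number $N_x=N_x(K)$ of vertices, almost surely. For a nonnegative function $F$ of a cluster, invariant under $H$, let
$$\mu_x(F)=\E\big(F(K_{(x,e)})/N_x(K_{(x,e)})\big).$$
If $F$ vanishes on the clusters which miss $[x]$ or $[y]$, then
\begin{equation}\label{mtp}
\mu_x(F)=\mu_y(F).
\end{equation}
Indeed, this is the mass transport principle on the group $H$ (see \cite{LP}), when each $u\in[x]$ sends the mass $F/(N_xN_y)$ to each vertex of $K_u\cap[y]$.

By the same principle, if $F$ is the number of vertices of $K\cap[x]$ which start a bridge to $[y]$, then $\mu_x(F)=b_{d(x,y)}$. Consequently,
\begin{equation}\label{cross}
\mu_x(N_y>0)\leq\beta^{d(x,y)},
\end{equation}
and this is also true for $x=y$. The point of \eqref{cross} is that no unknown constant appears in it.

\subsection{Large intersections with a fibre}

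We now show that a cluster with many points in one fibre travels far in the tree. Let $\eta=1/18$ and $\kappa=\beta(p_u)^{1+\eta}$.

\begin{lemma}\label{trial}
If $p_0$ is close enough to $p_u$, then for all $u\in G$, $y,z\in\T_q$ and $k\geq1$,
$$\P\big(N_y(K_u)\geq k,\ N_z(K_u)=0\big)\leq\exp\big(-c\,k\,\kappa^{d(y,z)}\big).$$
\end{lemma}

\begin{proof}
By Theorem \ref{HP}\,(iii), there are integers $m$ and $R$ such that, at $p_u$, the vertex $\oo$ is joined to $(x_m,e)$ inside the ball of radius $R$ around $\oo$ with probability larger than $\kappa^m$. This event involves finitely many edges, so the same is true on $[p_0,p_u]$ for some $p_0<p_u$.

Take a maximal subset $A$ of $H$ whose points are at mutual distances larger than $2R$. Divide $H$ into the Voronoi cells $V_a$, $a\in A$, breaking ties according to a fixed order on $A$. The cell $V_a$ contains the ball of radius $R$ around $a$, and each of its points is joined to $a$ by at most $2R$ steps inside the cell. Let $\Gamma$ be the $R$-neighbourhood of the segment joining $y$ and $z$. We call the disjoint sets $\Gamma\times V_a$ the columns.

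From any vertex of $\Gamma\times V_a$ one reaches a vertex $(x,a)$, with $x$ on the segment, in at most $3R$ steps inside the column. One can then move towards $(z,a)$ by blocks of length $m$, followed by fewer than $m$ single steps. By Harris' inequality, every vertex of a column is therefore joined to $[z]$ inside the column with probability at least $p_0^{3R+m}\kappa^{d(y,z)}$.

Explore $K_u$ breadth first. When a column is entered for the first time, reveal all the edges inside it; none of them has been examined before. Each new column thus leads to $[z]$ with at least the above conditional probability. The cells have bounded cardinality, so at least $ck$ columns are entered when $N_y\geq k$.
\end{proof}

\subsection{A bound which is uniform up to the threshold}

\begin{proposition}\label{apriori}
For $p_0\leq p\leq p_u$ and $n\geq0$, one has $g_n\leq C\theta^n$.
\end{proposition}

\begin{proof}
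Since $\tau$ is left continuous in $p$, we may suppose that $p<p_u$. Then $M=\sup_n g_n\theta^{-n}$ is finite by \eqref{chi}, and $M\geq1$. We will show that $M\leq C\sqrt M$.

Let $d(x,y)=n$. By the tree graph inequality and \eqref{conv},
$$\mu_x(N_xN_y^2)=\E\big(N_y(K_{(x,e)})^2\big)\leq\sum_zg(x,z)g(z,y)^2\leq CM^3\theta^n .$$
By \eqref{mtp}, the same bound holds for $\mu_x(N_x^2N_y)$. Put $k=M^3$. We have $g_n=\mu_x(N_xN_y)$ and
$$N_xN_y\leq(N_x\wedge k)(N_y\wedge k)+(N_x^2N_y+N_xN_y^2)/k.$$
A dyadic decomposition then gives
\begin{equation}\label{dyadic}
g_n\leq C\theta^n+4\sum_{1\leq2^i,\,2^{i'}\leq k}2^{i+i'}\mu_x\big(N_x\geq2^i,\ N_y\geq2^{i'}\big).
\end{equation}

Let $L\geq1$, and consider one term of this sum. Let $j$ be the largest integer such that $2^i\kappa^j\geq L$, with $j=0$ if $2^i<L$. In both cases $2^i\kappa^{j+1}<L$, hence
$$2^i\beta^j\leq2^i\kappa^{j/(1+\eta)}\leq CLk^\eta .$$
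Define $j'$ from $i'$ in the same way. Prolong the segment by $j$ steps beyond $x$ and by $j'$ steps beyond $y$, so as to obtain vertices $x',y'$ with $d(x',y')=n+j+j'$.

The measure $\mu_x$ is dominated by the law of $K_{(x,e)}$. By Lemma \ref{trial}, the clusters counted in our term which miss $[x']$ or $[y']$ have measure at most $2e^{-cL}$. By \eqref{mtp} and \eqref{cross}, the clusters which meet both fibres have measure at most $\beta^{n+j+j'}$. Since $\beta\leq q^{-1/2}$, the term is bounded by
$$CL^2k^{2\eta}q^{-n/2}+2k^2e^{-cL}.$$
Choose $L=C'(n+\log 2k)$, with $C'$ so large that $k^2e^{-cL}\leq q^{-n/2}$. There are at most $C(\log 2k)^2$ terms in \eqref{dyadic}, and $q^{-1/2}<\theta$. Therefore
$$g_n\leq C\theta^n+C(\log2k)^4(n+1)^2k^{2\eta}q^{-n/2}\leq Ck^{3\eta}\theta^n=C\sqrt M\,\theta^n .\qedhere$$
\end{proof}

\subsection{The value of the dimension}

We can now prove the first of our two theorems.

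\begin{theorem}\label{first}
For every $q\geq2$ and every infinite amenable Cayley graph $H$,
$$\delta(p_u)=\frac12 .$$
Moreover, if $p_0$ is close enough to $p_u$, then
$$\beta^n\leq g_n\leq C\beta^n\qquad\mbox{for } p_0\leq p\leq p_u,\ n\geq0,$$
and $\chi\asymp\eps^{-2}$ for $p_0\leq p<p_u$.
\end{theorem}

\begin{proof}
A path from $\oo$ to $[x_{n+m}]$ passes through $[x_n]$, so $g_{n+m}\leq g_ng_m$ by BK. Since $g_n\geq P_n$, this yields $g_n\geq\beta^n$.

Let $\beta'=\max(\beta,q^{-3/4})$. Suppose that $g_n\leq At^n$ for all $n$, where $\beta'\leq t\leq\theta$. We use successively the Cauchy--Schwarz inequality, the tree graph inequality, Lemma \ref{bridge}, Proposition \ref{apriori} and \eqref{conv}, and find
$$g_n^2\leq\P(K_\oo\cap[x_n]\neq\emptyset)\sum_zg(o,z)g(z,x_n)^2\leq CA\,(\beta't)^n .$$
Thus $(A,t)$ can be replaced by $(\sqrt{CA},\sqrt{\beta't})$. Starting from Proposition \ref{apriori} and iterating, we obtain $g_n\leq C\beta'^{\,n}$.

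By \eqref{chi}, it follows that $\chi\leq C(1-\sqrt q\,\beta')^{-2}$. By Lemma \ref{meanfield}, $\chi$ tends to infinity as $p\uparrow p_u$. Hence $\beta'$ tends to $q^{-1/2}$, and $\beta'=\beta$ near $p_u$. In view of Theorem \ref{HP}\,(i), $\beta(p_u)=q^{-1/2}$, that is, $\delta(p_u)=1/2$. The estimate of $\chi$ now follows from \eqref{chi}.
\end{proof}

\begin{remark}
In particular, at $p_u$ the expected intersection of $K_\oo$ with the fibre $[x]$ is of order $q^{-d(o,x)/2}$, while it is infinite for $p>p_u$. At $p_u$, Schonmann \cite{Schonmann} had bounded the single term $\tau(\oo,(x,e))$ by $q^{-d(o,x)/2}$ when $H=\Z$. In \cite{HP} the probability of meeting $[x]$ is bounded by $C_p\,q^{-d(o,x)/2}$ for $p<p_u$.
\end{remark}

\section{The bubble and a random walk on $H$}

In this section $p_0\leq p<p_u$, so that $\eps>0$. Let $Q$ be the transition operator of the simple random walk on $H$. For $0<s\leq1$, let
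$$\GG(s)=\big\langle(s+I-Q)^{-1}1_e,1_e\big\rangle=\sum_{k\geq0}\frac{Q^k(e,e)}{(1+s)^{k+1}} .$$
The function $\GG$ is decreasing and $s\GG(s)$ is increasing. Moreover $1/2\leq\GG(s)\leq1/s$.

\subsection{Necks}

Let $n\geq1$, and consider the cluster of $\oo$ formed by the open edges of $E(x_0,x_n)$. We denote by $A_n(h)$ the event that it meets $[x_0]$ exactly in $\oo$ and $[x_n]$ exactly in $(x_n,h)$.

\begin{definition}
On $A_n(h)$, an index $0<i<n$ is a neck if this cluster meets $[x_i]$ in a single vertex, and if all the edges at that vertex are closed except the two which lie above the line of descent.
\end{definition}

Let $\zeta=(1-p)^{q-1+\deg H}$, and define two functions on $H$ by
$$\rho_n(h)=\zeta q^{n/2}\,\P(A_n(h)),\qquad \pi_n(h)=\zeta q^{n/2}\,\P(A_n(h),\mbox{ no neck}).$$
Reversing the segment and translating by $h^{-1}$ shows that they are invariant under $h\mapsto h^{-1}$.

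The event that $A_n(h)$ occurs with a neck at the vertex $(x_i,h')$ is the intersection of three independent events. The first is $A_i(h')$. The second, of probability $\zeta$, is that the other edges at $(x_i,h')$ are closed. The third is the translate of $A_{n-i}(h'^{-1}h)$ which depends on $E(x_i,x_n)$. Writing $*$ for the convolution on $H$, we get
\begin{equation}\label{renewal}
\rho_i*\rho_{n-i}\leq\rho_n,\qquad \rho_n=\pi_n+\sum_{i=1}^{n-1}\pi_i*\rho_{n-i},
\end{equation}
where the second formula is the decomposition at the first neck.

\begin{lemma}\label{green}
One has $\sum_{n\geq1}\|\rho_n\|_2^2\leq C\GG(\eps)$.
\end{lemma}

\begin{proof}
The events $A_n(h)$, $h\in H$, are disjoint, and each of them provides a bridge. By Lemma \ref{bridge}, $\|\rho_n\|_1\leq(1-\eps)^n$. Thus $\sum_n\|\rho_n\|_1t^n$ converges for $0<t<1/(1-\eps)$. By \eqref{renewal}, this forces $\sum_n\|\pi_n\|_1t^n<1$ for these $t$. Hence the symmetric measure $\Pi=\sum_{n\geq1}\pi_n$ has total mass at most $1-\eps$.

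If $h$ is a generator of $H$, then $\Pi(h)\geq\pi_2(h)\geq c$. To see this, open the path $\oo,(x_1,e),(x_1,h),(x_2,h)$ and close the other edges at its two middle vertices.

We identify $\Pi$ with the operator of right convolution by $\Pi$ on $\ell^2(H)$. For some $c\in(0,1)$, the operator $\Pi-cQ$ is the convolution by a nonnegative symmetric measure of mass at most $1-\eps-c$. In the sense of quadratic forms, we therefore have
$$I-\Pi\geq\eps+c(I-Q)\geq c\,(\eps+I-Q).$$
By symmetry and \eqref{renewal}, $\|\rho_n\|_2^2=(\rho_n*\rho_n)(e)\leq\rho_{2n}(e)$. This is the step where a path down and back is unfolded into a straight one. Finally,
$$\sum_{n\geq1}\rho_{n}(e)=\sum_{k\geq1}\Pi^{*k}(e)\leq\big\langle(I-\Pi)^{-1}1_e,1_e\big\rangle\leq c^{-1}\GG(\eps).\qedhere$$
\end{proof}

\subsection{Comparison with the two-point function}

\begin{proposition}\label{bubblebound}
For $p_0\leq p<p_u$, one has $\BB\leq C\GG(\eps)$.
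\end{proposition}

\begin{proof}
Recall the function $f$ of \eqref{bubble}. By Theorem \ref{first}, $f(n)\leq q^{n/2}g_n\leq C(1-\eps)^n$. In particular the norm $\|f\|$ of $f$ in $\ell^2(\N)$ is finite.

Let $n\geq2$, and let $\sigma_n(h)$ be the probability of a bridge from $\oo$ to $(x_n,h)$. By BK, $\tau_n\leq\tau_0*\sigma_n*\tau_0$, whence
\begin{equation}\label{fsigma}
f(n)\leq g_0^2\,q^{n/2}\|\sigma_n\|_2 .
\end{equation}
Let $u=(x_1,e)$ and $v=(x_{n-1},h)$. Let $K'$ be the cluster of $u$ in the graph $T(x_0,x_n)\times H$, and put $Y=|K'\cap[x_1]|+|K'\cap[x_{n-1}]|$. Conditioning on $K'$, we see that
$$\sigma_n(h)=p^2\,\P(v\in K'),\qquad \P(A_n(h))=p^2\,\E\big((1-p)^{Y-2};\,v\in K'\big).$$
Let $k\geq1$. Separating the cases $Y\leq k$ and $Y>k$, we obtain
\begin{equation}\label{split}
\sigma_n(h)\leq(1-p)^{-k}\,\P(A_n(h))+\frac1k R_n(h),
\end{equation}
where $R_n(h)=\E(Y;\,v\in K')$. By the tree graph inequality,
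$$R_n(h)\leq\sum_w\tau(u,w)\tau(w,v)\big(g(\bar w,\bar u)+g(\bar w,\bar v)\big).$$
For fixed $\bar w=z$, each of the two sums is a convolution on $H$. By Young's inequality and the symmetry of the segment,
$$\|R_n\|_2\leq2\sum_zg(x_1,z)^2\,\|\tau_{d(z,x_{n-1})}\|_2 .$$
Since $g_m^2\leq Cq^{-m}$, Lemma \ref{gather} gives
$$q^{n/2}\|R_n\|_2\leq C\sum_{i=0}^{n-2}\sum_{j\geq0}q^{-(i+j)/2}f(n-2-i+j).$$
As a function of $n$, the right-hand side has $\ell^2$ norm at most $C\|f\|$.

Now $f(0)$ and $f(1)$ are bounded, and $\zeta$ is bounded below. It follows from \eqref{fsigma}, \eqref{split} and Lemma \ref{green} that
$$\|f\|\leq C+C(1-p_u)^{-k}\,\GG(\eps)^{1/2}+\frac Ck\|f\|,$$
with $C$ independent of $k$. We conclude by taking $k=2C$.
\end{proof}

\section{The critical exponent}

\subsection{A differential inequality}

The following is a version with the weight $\Psi$ of the inequality in \cite{Htriangle}. Thanks to \eqref{tautau}, the bubble takes the place of the triangle diagram.

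\begin{proposition}\label{diff}
Let $r\geq3$ be an integer and let $\gamma=r/(r-1)$. For almost every $p<p_u$ close enough to $p_u$,
$$\frac{d\chi}{dp}\geq c_r\,\chi^2\,\GG(\eps)^{-\gamma}.$$
\end{proposition}

\begin{proof}
For $S\subset G$, let $\tau^S$ be the two-point function of the graph obtained by removing the vertices of $S$. Write $K=K_\oo$. For $v\in K$, put
$$Z(v)=\Psi(v)+\sum_{v'\sim v,\ v'\notin K}\ \sum_{y\notin K}\tau^K(v',y)\Psi(y),\qquad W(v)=\sum_{u\in K}\tau(u,v).$$
By \eqref{chi}, $Z(v)\leq C\chi\Psi(v)$.

Given $K$, the edges which do not touch $K$ form an independent percolation. Therefore
$$\E\sum_{v\in K}Z(v)=\chi+D,$$
where $D$ is the sum over $y$ of $\Psi(y)$ times the expected number of closed edges which are pivotal for $y\in K$. The right lower derivative of $\tau(\oo,y)$ is at least this expected number, by Russo's formula \cite[Section 2.4]{Grimmett}. By Fatou's lemma, $d\chi/dp\geq D$ wherever the monotone function $\chi$ is differentiable.

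Let $S\subset G$ and $u\in S$. Cut a self-avoiding path from $u$ to $y$ at its last vertex in $S$. By BK,
$$\tau(u,y)\leq\sum_{v\in S}\tau(u,v)\Big(1_{\{v=y\}}+\sum_{v'\sim v,\ v'\notin S}\tau^S(v',y)\Big),$$
where $\tau^S(v',y)=0$ for $y\in S$. Take $S=K$, multiply by $\Psi(y)$, and sum over $y\in G$ and $u\in K$. After taking expectations, \eqref{chi} gives
$$\chi^2\leq\E\sum_{v\in K}W(v)Z(v).$$
By H\"older's inequality and Lemma \ref{diagram} of the appendix,
\begin{align*}
\chi^2&\leq(\chi+D)^{1-1/r}\Big(C\chi\,\E\sum_{v\in K}\Psi(v)W(v)^r\Big)^{1/r}\\
&\leq C_r(\chi+D)^{1-1/r}\chi^{2/r}\BB .
\end{align*}
With Proposition \ref{bubblebound}, this yields $\chi+D\geq c_r\chi^2\GG(\eps)^{-\gamma}$. Finally, $\GG(\eps)\leq1/\eps\leq C\sqrt\chi$ and $\gamma\leq3/2$. Since $\chi\to\infty$, the term $\chi$ on the left can be absorbed when $p$ is close to $p_u$.
\end{proof}

\subsection{The square root law}

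Here is our second theorem. Recall from \eqref{eps} that $\eps\asymp1/2-\delta(p)$.

\begin{theorem}\label{second}
Let $H$ be an infinite amenable Cayley graph and let $\gamma>1$. For $p<p_u$ close enough to $p_u$,
$$c\,\eps^2\leq p_u-p\leq C_\gamma\,\eps^2\,\GG(\eps)^\gamma .$$
\end{theorem}

\begin{proof}
Let $U=1/\chi$, so that $U\asymp\eps^2$ by Theorem \ref{first}. The first inequality is Lemma \ref{meanfield}.

For the second, since $\GG\geq1/2$, we may suppose that $\gamma=r/(r-1)$ with $r\geq3$. The two monotonicity properties of $\GG$ show that $\GG(\eps)\asymp\GG(\sqrt U)$. They also show that
$$\Phi(t):=\int_0^t\GG(\sqrt s)^\gamma\,ds\leq\GG(\sqrt t)^\gamma\int_0^t(t/s)^{\gamma/2}\,ds\leq4\,t\,\GG(\sqrt t)^\gamma .$$
The function $p\mapsto\Phi(U(p))$ is nonnegative and nonincreasing. By Proposition \ref{diff}, its derivative is at most $-c_r$ almost everywhere near $p_u$. Hence $\Phi(U(p))\geq c_r(p_u-p)$.
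\end{proof}

An infinite Cayley graph is transient unless it has linear or quadratic growth, in which case the group is virtually $\Z$ or $\Z^2$. In these two cases $Q^k(e,e)$ is $O(k^{-1/2})$ and $O(k^{-1})$ respectively (see \cite{Woess}). Thus, as $s\to0$, the function $\GG(s)$ is bounded in the transient case, is $O(\log (1/s))$ for quadratic growth, and is $O(s^{-1/2})$ for linear growth. Combining Theorem \ref{second} with Lemma \ref{meanfield} and Proposition \ref{bubblebound}, we obtain:

\begin{corollary}\label{cor}
Let $\alpha>0$. The following estimates hold as $p\uparrow p_u$.

\noindent{\rm (i)} If $H$ is transient, then
$$\frac12-\delta(p)\asymp\sqrt{p_u-p},\qquad \|\tau\|_{2\to2}\asymp\chi\asymp\frac1{p_u-p}.$$
Moreover $\sum_v\tau(\oo,v)^2$ is finite at $p=p_u$.

\noindent{\rm (ii)} If $H$ has quadratic growth, then
$$c_\alpha\frac{\sqrt{p_u-p}}{|\log(p_u-p)|^{1/2+\alpha}}\leq\frac12-\delta(p)\leq C\sqrt{p_u-p}.$$

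\noindent{\rm (iii)} If $H$ has linear growth, then
$$c_\alpha(p_u-p)^{2/3+\alpha}\leq\frac12-\delta(p)\leq C\sqrt{p_u-p}.$$
\end{corollary}

\begin{remark}
On the tree alone, $\beta=p$, and the dimension passes through the value $1/2$ with a finite slope. The corollary shows that the slope is infinite for every infinite amenable $H$. We do not know whether the logarithm in (ii) can be removed, nor what the exponent is in (iii).
\end{remark}

\section{Appendix: a bound on tree diagrams}

We prove here the moment estimate used in Proposition \ref{diff}, with the same notation.

\begin{lemma}\label{diagram}
For $p_0\leq p<p_u$ and every integer $r\geq1$,
$$\E\sum_{v\in K}\Psi(v)W(v)^r\leq C_r\,\chi\,\BB^r .$$
\end{lemma}

\begin{proof}
The left-hand side equals
$$\sum_{v,u_1,\dots,u_r}\Psi(v)\,\P(v,u_1,\dots,u_r\in K)\prod_{i=1}^r\tau(u_i,v).$$
Apply the tree graph inequality. It is enough to bound the contribution of one diagram with leaves $\oo,v,u_1,\dots,u_r$, which we root at $\oo$.

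Let $y=\bar v$. If the leaf $u_i$ is attached to the internal vertex $w$, the sum over $u_i$ is at most $C\BB\,\theta^{d(\bar w,y)}$, by \eqref{tautau}. Once these $r$ bounds are inserted, the coordinates in $H$ occur only in the factors $\tau$ of a tree. We sum them from the leaves towards the root, which replaces each of these factors by $g$. What remains is a sum over vertices of $\T_q$.

Fix $y$. Consider an edge of the diagram whose endpoint nearer to the root is placed at $z\in\T_q$. We claim that this edge, together with everything beyond it, contributes at most $C_r\BB^k\theta^{d(z,y)}$, where $k$ is the number of leaves $u_i$ beyond it. We have just seen this for an edge leading to some $u_i$. For the edge leading to $v$ it is Proposition \ref{apriori}. For an edge leading to an internal vertex it follows by induction, since \eqref{conv} gives
$$\sum_{z'}g(z,z')\,\theta^{2d(z',y)}\leq C\theta^{d(z,y)}.$$

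Apply the claim to the two edges which follow the internal vertex adjacent to $\oo$. The diagram is then bounded by $C_r\BB^r$ times
$$\sum_{z,y}g(o,z)\,\theta^{2d(z,y)}\,\Psi(y)=\chi\sum_{n\geq0}s_n\varphi_0(n)\theta^{2n},$$
where we have used Lemma \ref{exchange}. The last series converges because $\sqrt q\,\theta^2<1$.
\end{proof}

\end{document}
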